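# Limits of Incoherent Simulation for Dephasing Noise on Quantum Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dephasing noise on a gate cannot create coherence, so one may expect to reproduce it with maximally incoherent operations (MIO) applied before and after the gate and linked by a memory. We determine how far this expectation holds. We reduce every simulation, exact or approximate, to a normal form in which MIO simulability means that the memory states commute. All dephasing noise on qubit gates is simulable, while simulation fails robustly from qutrits on. In dimension $d$, some noises lie at distance at least $1-2d^{-1/4}$ from every MIO simulation, and the worst-case coherence cost of exact simulation is $\log_2 d-O(1)$. Moreover, no algorithm separates the simulable noises from those at a fixed positive distance from all MIO simulations. We also answer two open questions on passive memories, and show that their required size is unbounded already for qutrit gates.

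## I. Introduction

A resource theory of quantum channels must declare which transformations of gates are free. There are two natural choices [3–5]. The axiomatic one admits every superchannel that cannot create the resource, even when acting on part of a larger gate. The operational one admits only *freely realizable* superchannels, built from a free pre-processing, a memory and a free post-processing. For coherence generation, the free channels are the MIO.

Dephasing superchannels [2] are a natural place to compare the two choices. They alter the coherences of a gate, preserve its transition probabilities, and are free in the axiomatic sense. Salazar and Shahbeigi [1] characterized the encoders and decoders that simulate such a noise exactly, and expressed its Gram matrix through them. They also distinguished passive memories, whose state ignores the input, from active ones, and evaluated a quantifier of activity for qubits. Their work leaves three questions:

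1. Is every dephasing superchannel freely realizable?
2. Is a passive memory equivalent to shared randomness in every dimension?
3. Does a separable Gram matrix whose blocks have constant diagonals always admit a passive memory?

The closest later work is by Ahnefeld, Theurer and Plenio [6]. They proved that the networks of MIO channels form a proper subset of the largest composable set of free supermaps, and described the latter by semidefinite constraints. The separation between the axiomatic and operational theories is thus due to them. To our knowledge, it remained unknown whether the separation reaches dephasing noise, how large it can be, and whether it can be detected algorithmically.

In this work we extend the formula of Ref. [1] to approximate simulations and use it to settle these points. All three questions have a positive answer for $d=2$ and a negative answer for every $d\ge3$. The distance to the freely realizable set approaches its largest possible value, and the coherence needed to close the gap is maximal up to an additive constant. Finally, free realizability is undecidable, even with a constant gap. Hence the operational set has no effective description comparable to the semidefinite one of Ref. [6].

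Sections II–IV fix notation and recall simulations and dephasing superchannels. Section V presents the results and Section VI discusses them. The longer proofs are in the appendices.

## II. Preliminary concepts

All systems are finite dimensional, with no bound on the size of memories. Each system has a preferred basis, and composite systems carry the product basis. A channel is MIO if it maps diagonal states to diagonal states. A Gram matrix is a positive semidefinite matrix with unit diagonal, and $\odot$ is the entrywise product.

We identify a vector $\xi\in D\otimes E$ with an operator $E\to D$. Its marginal on $D$ is then $\xi\xi^\dagger$, and $\|\xi\eta^\dagger\|_1\le\|\xi\|_2\|\eta\|_2$. For the fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ we use Uhlmann's theorem and the bound $F\ge1-\frac12\|\rho-\sigma\|_1$ [7].

## III. Simulations in the resource theory of channels

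A *simulation* on a $d$-level system $A$ consists of an encoder $\mathcal N_{en}:A\to AD$ and a decoder $\mathcal N_{de}:AD\to A$. It implements
$$\Theta[\mathcal E]=\mathcal N_{de}\circ(\mathcal E\otimes\mathcal I_D)\circ\mathcal N_{en}.$$
The initial memory state is absorbed into the encoder. The *memory states* are
$$\sigma_k=\mathrm{Tr}_A\,\mathcal N_{en}(|k\rangle\langle k|).$$
The simulation is *free* if both maps are MIO. It is *passive* if $\mathrm{Tr}_A\mathcal N_{en}(\rho)$ does not depend on $\rho$.

A *test* feeds part of a state to the encoder, processes the returned system together with a reference, feeds the decoder, and measures to accept or reject. It has no access to $D$. We write $\mathrm{dist}(\Theta,\Theta')\in[0,1]$ for the largest difference of acceptance probabilities over all tests. This is the diamond distance for superchannels [8].

## IV. Dephasing superchannels

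A dephasing superchannel acts on Jamiołkowski states as $J(\Xi_{\mathbf C}[\mathcal E])=J(\mathcal E)\odot\mathbf C$. Here $\mathbf C$ is any Gram matrix of size $d^2$ such that $\mathbf C_{ik,il}$ does not depend on $i$. We call $k,l$ input labels and $i,j$ output labels. These matrices form a set $\mathsf D$, and they are exactly those of the form
$$\mathbf C_{ik,jl}=\langle\phi_l|v_j^\dagger v_i|\phi_k\rangle\tag{1}$$
with unit vectors $\phi_k$ and unitaries $v_i$ [2]. Controlled unitaries before and after the gate realize $\Xi_{\mathbf C}$.

We study three subsets of $\mathsf D$:

- $\mathsf L$, the mixtures of products of two $d\times d$ Gram matrices (shared randomness);
- $\mathsf P$, the matrices with an exact passive simulation;
- $\mathsf F$, the matrices with an exact free simulation.

Let $\Delta_{\mathsf F}(\mathbf C)$ be the infimum of $\mathrm{dist}(\Theta,\Xi_{\mathbf C})$ over all free simulations, dephasing or not. Define $\Delta_{\mathsf P}$ likewise. The activity quantifier of Ref. [1], with the $l_1$ distance, is
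$$M(\mathbf C)=\inf_{\mathbf C'\in\mathsf P}\sum_{i,j,k,l}|\mathbf C_{ik,jl}-\mathbf C'_{ik,jl}|.$$

When an example lists fewer than $d$ labels, the remaining ones repeat the first. Our lower bounds use only the listed labels, so every example persists in all larger dimensions.

## V. Results

### A. Approximate simulation from general pre- and post-processing

**Definition 1.** A *model* of $\mathbf C$ consists of unit vectors $\xi_k\in D\otimes E$ and isometries $V_i:D\to D'$ such that
$$\mathbf C_{ik,jl}=\langle\xi_l|V_j^\dagger V_i\otimes I_E|\xi_k\rangle .$$
Its memory states are $\sigma_k=\xi_k\xi_k^\dagger$.

Theorems 1 and 2 of Ref. [1] concern simulations that are exactly dephasing. The following theorem applies to every simulation.

**Theorem 1.** *For any simulation of any superchannel $\Theta$, with labels added modulo $d$, define*
$$\sigma_{kl}=\sum_c\langle k+c|\mathcal N_{en}(|k\rangle\langle l|)|l+c\rangle,\qquad G_{ji}=\sum_c\langle j|\mathcal N_{de}^\dagger(|j+c\rangle\langle i+c|)|i\rangle,$$
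*and $\hat{\mathbf C}_{ik,jl}=\mathrm{Tr}(G_{ji}\sigma_{kl})$.*

*(a) The matrix $\hat{\mathbf C}$ lies in $\mathsf D$ and has a model with the same memory states as the simulation. For every $\mathbf C\in\mathsf D$,*
$$\mathrm{dist}(\Xi_{\hat{\mathbf C}},\Xi_{\mathbf C})\le\mathrm{dist}(\Theta,\Xi_{\mathbf C}).$$

*(b) A matrix lies in $\mathsf F$ if and only if it has a model whose memory states commute. It lies in $\mathsf P$ if and only if it has a model whose memory states are equal.*

The proof is in Appendix A. It follows that
$$\mathsf L\subseteq\mathsf P\subseteq\mathsf F\subseteq\mathsf D,$$
and that $\Delta_{\mathsf F}$ and $\Delta_{\mathsf P}$ are the distances to $\mathsf F$ and $\mathsf P$. From now on, tests need only be evaluated on models.

The acceptance probability of a test is linear in $\mathbf C$ and nonnegative on positive matrices, so it equals $\mathrm{Tr}(H\mathbf C)$ for some $H\ge0$. Since $I\in\mathsf D$, we have $\mathrm{Tr}H\le1$, and all entries of $H$ have modulus at most one. Therefore
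$$\Delta_{\mathsf F}\le\Delta_{\mathsf P}\le M.\tag{2}$$

### B. Dephasing noise on qubit gates

**Proposition 1.** *Consider a model with two output labels and any number of input labels. Then*
$$\mathbf C=\sum_a\begin{pmatrix}1&\bar z_a\\ z_a&1\end{pmatrix}\otimes P^{(a)},\qquad |z_a|=1,\quad P^{(a)}\ge0,\tag{3}$$
*and $\mathbf C$ has a free simulation. If the memory states are equal, every $P^{(a)}$ can be chosen with constant diagonal.*

*Proof.* The contraction $V_0^\dagger V_1$ is the compression of a unitary. Hence $V_0^\dagger V_1=\sum_az_aF_a$ for a POVM $\{F_a\}$. Setting $P^{(a)}_{kl}=\mathrm{Tr}(F_a\xi_k\xi_l^\dagger)$ gives (3), with $P^{(a)}_{kk}=\mathrm{Tr}(F_a\sigma_k)$. For the simulation, encode $\rho\mapsto\sum_a(\rho\odot P^{(a)})\otimes|a\rangle\langle a|$, and decode by reading $a$ and applying $\mathrm{diag}(1,z_a)$. ∎

Thus $\mathsf F=\mathsf D$ for qubits. Both maps even have incoherent Kraus operators, so the search for qubit counterexamples proposed in Ref. [1] cannot succeed. The proposition also recovers the qubit equality $\mathsf P=\mathsf L$ of that work.

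### C. The power of a passive memory

Equal memory states mean $\xi_k=(I\otimes U_k)\xi_0$ with unitaries $U_k$ on $E$. Hence $\mathsf P$ consists of the matrices
$$\mathbf C_{ik,jl}=\langle\xi_0|V_j^\dagger V_i\otimes U_l^\dagger U_k|\xi_0\rangle .$$
A passive memory is therefore shared entanglement. This is an instance of the usual purification argument; see Ref. [9] for a general form.

For qutrits, take six orthonormal vectors $e_{ik}=e_{ki}$ with $i,k\in\{0,1,2\}$. Put $\gamma_{ik}=e_{ik}$, except that $\gamma_{21}=e^{\mathrm i\theta}e_{12}$, and define
$$\mathbf C^\theta_{ik,jl}=\langle\gamma_{jl}|\gamma_{ik}\rangle .$$
Its diagonal blocks equal $I$, so $\mathbf C^\theta\in\mathsf D$.

**Theorem 2.** *The following hold for every $d\ge3$.*

*(a) If $\theta/2\pi=p/q$ in lowest terms and $q\ge3$, then $\mathbf C^\theta\in\mathsf P\setminus\mathsf L$, and its smallest passive memory has dimension exactly $q$. If $\theta/2\pi$ is irrational, then $\mathbf C^\theta\notin\mathsf P$ although $M(\mathbf C^\theta)=0$.*

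*(b) Some separable $\mathbf C\in\mathsf D$ has a constant diagonal in every block and no passive simulation.*

The proof is in Appendix B. Part (a) uses the clock and shift relation. Non-closure is known for entanglement-assisted operations and for factorizable Schur multipliers [10, 11]; here it appears in the first dimension where $\mathsf P\neq\mathsf L$.

Part (a) also corrects a step in Section V D of Ref. [1], where passive MIO simulations are identified with $\mathsf L$. A diagonal memory state can still be entangled with the environment of the encoder, and $\mathbf C^{2\pi/3}$ exploits this. The counterexamples of Ref. [1] remain valid for passive memories, since they use only the condition on diagonals.

### D. Dephasing noise that is not freely realizable

Define $\mathrm{cost}(\mathbf C)$ as the least $\log_2r$ such that MIO maps simulate $\Xi_{\mathbf C}$ exactly when the encoder also receives a suitable state of dimension $r$.

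**Theorem 3.** *There is an absolute constant $c_0$ such that, for every $d\ge3$:*

*(a) some $\mathbf C\in\mathsf D$ has $\Delta_{\mathsf F}(\mathbf C)\ge1/42$;*

*(b) $\;1-2d^{-1/4}\le\sup_{\mathbf C\in\mathsf D}\Delta_{\mathsf F}(\mathbf C)\le1-1/d$;*

*(c) $\;\log_2d-c_0\le\max_{\mathbf C\in\mathsf D}\mathrm{cost}(\mathbf C)\le\log_2d$.*

The obstruction resembles the no-broadcasting theorem [12]: some noises force the memory to carry noncommuting states. To quantify it, we introduce the following test.

To *interfere* the output label $i$ means to feed $(|0\rangle+|i\rangle)/\sqrt2$ to the decoder and measure in the basis $|0\rangle\pm|i\rangle$. In a model, this measures the memory with the effects $\frac12(I\pm\mathrm{Re}\,V_0^\dagger V_i)$.

**Definition 2 (Phase test).** Fix $L\in\{3,4\}$, $\omega=e^{2\pi\mathrm i/L}$, distinct input labels $k_0,\dots,k_{L-1}$ and an output label $i\neq0$. Feed $L^{-1/2}\sum_t|k_t\rangle$ to the encoder. Measure the returned system in the basis $L^{-1/2}\sum_t\omega^{ct}|k_t\rangle$, obtaining $c\in\mathbb Z_L$. Then interfere $i$. Accept only the outcomes $(0,+)$ and $(1,-)$.

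**Lemma 1.** *If a model with commuting memory states fails the phase test with probability $\epsilon$, then*
$$Y=\frac1L\sum_t\omega^{-t}\sigma_{k_t}\quad\text{satisfies}\quad\|Y\|_1\le3\sqrt\epsilon .$$

The proof is in Appendix C. The bound does not depend on the memory size. It says that commuting memory states which pass the test carry almost no signal about the phase $t$.

*Proof of Theorem 3(a).* In (1), take
$$\phi_k=\frac{|0\rangle+e^{2\pi\mathrm ik/3}|1\rangle}{\sqrt2}\quad(k=0,1,2),\qquad(v_0,v_1,v_2)=(I,Z,X),$$
with Pauli matrices $Z,X$. This noise passes the phase test with $L=3$, $k_t=t$ and $i=1$ with certainty. A commuting model at distance $\delta$ from it therefore has $\|Y\|_1\le3\sqrt\delta$.

In a second test, send $k=0,1,2$ with probabilities $\frac12,\frac14,\frac14$ and interfere the label $2$. Accept $+$ if $k=0$, and $-$ otherwise. The target passes with probability $7/8$. With $H_2=\mathrm{Re}\,V_0^\dagger V_2$, the model passes with probability
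$$\tfrac12+\tfrac14\mathrm{Tr}\,H_2\left(\sigma_0-\tfrac12\sigma_1-\tfrac12\sigma_2\right)=\tfrac12+\tfrac38\mathrm{Tr}\,H_2(Y+Y^\dagger)\le\tfrac12+\tfrac94\sqrt\delta .$$
Thus $\delta+\frac94\sqrt\delta\ge\frac38$, which forces $\delta>1/42$. ∎

Parts (b) and (c) are proved in Appendices D and E. The lower bounds use only that the encoder is MIO. They hold for arbitrary decoders and for every smaller class of incoherent operations.

### E. Undecidability of free and passive simulation

One might hope to describe $\mathsf F$ by adding conditions to those defining $\mathsf D$. No effective list of conditions can do so, even approximately.

**Theorem 4.** *No algorithm, given $d$ and a matrix $\mathbf C\in\mathsf D$ with entries in $\mathbb Q+\mathrm i\mathbb Q$, accepts whenever $\Delta_{\mathsf F}(\mathbf C)\ge10^{-4}$ and never accepts when $\mathbf C\in\mathsf P$. This holds even if the algorithm may run forever on inputs that it does not accept.*

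By (2), none of $\Delta_{\mathsf F}$, $\Delta_{\mathsf P}$ and $M$ can be computed to additive accuracy $4\times10^{-5}$. In particular, the qubit formula for $M$ in Ref. [1] has no computable extension to all dimensions. Likewise, no uniformly computable hierarchy of semidefinite outer approximations converges to the closure of $\mathsf F$ in every dimension.

The proof, in Appendix F, starts from MIP\* = RE [13]. A related reduction for operations in quantum field theory appears in Ref. [14]. The difficulty here is that a free memory can carry arbitrarily long classical messages, which would let the encoder and decoder win a nonlocal game by communicating. Lemma 1 removes this communication.

## VI. Discussion

Free realizability of dephasing noise is governed by one property, the commutativity of the memory states. It imposes no restriction on qubit gates. From qutrits on, it separates the axiomatic and operational theories by a distance that tends to one, and deciding it is impossible in general. Noise that generates no coherence can thus require, up to a constant factor in dimension, a maximally coherent state of the whole system for its simulation.

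Three points remain open. The exponent with which the worst-case distance approaches one lies between $1/4$ and $1$. The constants $1/42$ and $10^{-4}$ are not optimized, and we do not know whether the gap in Theorem 4 can approach one. Finally, the dimension in Theorem 4 grows with the instance, so the decidability of exact membership in $\mathsf F$ at fixed $d\ge3$ is not settled.

## Appendix A: Proof of Theorem 1

Wrap the encoder and the decoder separately in the following circuit. Copy the label, $|k\rangle_A\mapsto|k\rangle_A|k\rangle_R$, and apply the map. Then apply $|k'\rangle_A|k\rangle_R\mapsto|k'-k\rangle_A|k\rangle_R$, discard $A$, and return $R$. The wrapped maps are
$$|k\rangle\langle l|\mapsto|k\rangle\langle l|\otimes\sigma_{kl},\qquad|i\rangle\langle j|\otimes X\mapsto\mathrm{Tr}(G_{ji}X)\,|i\rangle\langle j| .$$
They implement $\Xi_{\hat{\mathbf C}}$.

The wrapping never touches $D$, so it can be absorbed into any test. It also leaves the controlled-unitary realization of $\Xi_{\mathbf C}$ unchanged. This proves the distance inequality.

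Apply the wrapped encoder, and the adjoint of the wrapped decoder, to the all-ones matrix. This shows that the block matrices $[\sigma_{kl}]$ and $[G_{ji}]$ are positive. Factor them as $\sigma_{kl}=\xi_k\xi_l^\dagger$ and $G_{ji}=V_j^\dagger V_i$. Since $\sigma_{kk}=\sigma_k$ and $G_{ii}=I$, this is the required model, proving (a).

A free simulation has diagonal $\sigma_k$, and a passive one has equal $\sigma_k$. If the simulation is exact, then $\hat{\mathbf C}=\mathbf C$. This gives necessity in (b).

Conversely, given a model, encode by $|k\rangle\mapsto|k\rangle\xi_k$ and discard $E$. Decode by $\sum_i|i\rangle\langle i|\otimes V_i$ and discard $D'$. The decoder is always MIO. If the $\sigma_k$ commute, diagonalize them by a unitary absorbed into the $V_i$; the encoder is then MIO. The memory marginal for input $\rho$ is $\sum_k\rho_{kk}\sigma_k$, so equal $\sigma_k$ give a passive simulation. ∎

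## Appendix B: Proof of Theorem 2

**(a)** Let $\theta=2\pi p/q$ in lowest terms, with $q\ge3$. Take $u_0=I$ and $q\times q$ shift and clock matrices with $u_2u_1=e^{\mathrm i\theta}u_1u_2$. The matrices $I,u_1,u_2,u_1^2,u_1u_2,u_2^2$ are orthogonal in the Hilbert–Schmidt product. Hence $\xi_k=u_k/\sqrt q$ and $V_i=u_i$ form a model of $\mathbf C^\theta$, with all memory states equal to $I/q$.

Now take any $\theta$ and any model of $\mathbf C^\theta$ with equal memory states, supported on a subspace $S$. Unit vectors with inner product one coincide, so
$$V_i\xi_0=V_0\xi_i,\qquad V_2\xi_1=e^{\mathrm i\theta}V_1\xi_2 .$$
Put $T_i=V_0^\dagger V_i$. Every $\xi_k$ has range $S$, and $T_i\xi_0=\xi_i$, so $T_i$ maps $S$ bijectively onto itself. The second relation gives $T_2T_1=e^{\mathrm i\theta}T_1T_2$ on $S$. Taking determinants yields $e^{\mathrm i\theta\dim S}=1$.

Thus $q$ divides $\dim S$ in the rational case, and no such model exists in the irrational case. In the latter case $M=0$, by continuity in $\theta$.

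Finally, the partial transpose of $\mathbf C^\theta$, restricted to the span of $|00\rangle,|11\rangle,|22\rangle$, has determinant $2\cos\theta-2$. This is negative unless $\theta\in2\pi\mathbb Z$, so $\mathbf C^\theta\notin\mathsf L$.

**(b)** Write $z=e^{\mathrm i\varphi}$ and set
$$g=(1,z)^T,\qquad f=\left(1,\ \sqrt2\cos\varphi,\ \sqrt2\cos(\varphi-\tfrac\pi4)\right)^T,\qquad\mathbf C=\int_0^{2\pi}gg^\dagger\otimes ff^T\,\frac{d\varphi}{2\pi}.$$
This matrix is separable. The squares of the entries of $f$ are $1$, $1+\cos2\varphi$ and $1+\sin2\varphi$. Hence $\mathbf C\in\mathsf D$, and its off-diagonal block has zero diagonal. These properties, with "constant" in place of "zero", survive the repetition of labels.

Suppose that $\mathbf C$ has a passive simulation. By Proposition 1, it has the form (3) with nonzero $P^{(a)}$ of constant diagonal.

Write $f=B(z^{-1},1,z)^T$ with $B$ invertible. Every vector in the range of $\mathbf C$ has the form
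$$\left(B(x_1,x_2,x_3)^T,\ B(x_2,x_3,x_4)^T\right).$$
For $y$ in the range of $P^{(a)}$, the vector $(y,z_ay)$ lies in the range of $\mathbf C$. So $x_2=z_ax_1$ and $x_3=z_ax_2$, which means $y\propto f(\varphi_a)$ for $z_a=e^{\mathrm i\varphi_a}$.

Thus $P^{(a)}\propto f(\varphi_a)f(\varphi_a)^T$. A constant diagonal then requires $\cos2\varphi_a=\sin2\varphi_a=0$, which is impossible. ∎

## Appendix C: Proof of Lemma 1

Outcome $c$ leaves the unnormalized vector
$$\eta_c=\frac1L\sum_t\omega^{-ct}\xi_{k_t}.$$
Put $n_c=\|\eta_c\|_2$, so that $\sum_cn_c^2=1$. Let $Q$ be the effect of the outcome $+$. The failure probability is $\epsilon=\epsilon_1+\epsilon_2$, where
$$\epsilon_1=\mathrm{Tr}\,\eta_0^\dagger(I-Q)\eta_0+\mathrm{Tr}\,\eta_1^\dagger Q\eta_1,\qquad\epsilon_2=\sum_{c\ge2}n_c^2 .$$

Fourier inversion gives
$$Y=\sum_c\eta_{c+1}\eta_c^\dagger=\eta_1\eta_0^\dagger+Y',\qquad\|Y'\|_1\le\sum_{c\ne0}n_cn_{c+1}.$$
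The last sum equals $n_2(n_0+n_1)$ for $L=3$, and $n_2n_1+n_3(n_0+n_2)$ for $L=4$. By Cauchy–Schwarz, it is at most $\sqrt{2\epsilon_2}$ in both cases.

The memory states commute, so $Y$ is normal. Hence $Y^\dagger=YU$ for some unitary $U$, and $\|(I-Q)Y\|_1=\|(I-Q)Y^\dagger\|_1$. Therefore
$$\begin{aligned}\|Y\|_1&\le\|QY\|_1+\|(I-Q)Y^\dagger\|_1\\&\le n_0\|Q\eta_1\|_2+n_1\|(I-Q)\eta_0\|_2+2\|Y'\|_1\\&\le\sqrt{\epsilon_1}+2\sqrt{2\epsilon_2}\le3\sqrt\epsilon .\end{aligned}$$
The third step uses $Q^2\le Q$, $(I-Q)^2\le I-Q$ and Cauchy–Schwarz. ∎

## Appendix D: Proof of the lower bound in Theorem 3(b)

Let $\phi_1,\dots,\phi_n\in\mathbb C^q$ be a 2-design, and put $\Pi_k=|\phi_k\rangle\langle\phi_k|$. With $\mathbb E_k$ the uniform average, $\mathbb E_k\Pi_k=I/q$, and for every $K\ge0$,
$$\mathbb E_k\langle\phi_k|K|\phi_k\rangle^2=\frac{(\mathrm{Tr}K)^2+\mathrm{Tr}K^2}{q(q+1)}\le\frac{2(\mathrm{Tr}K)^2}{q(q+1)}.\tag{4}$$
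For a prime power $q$, a complete set of mutually unbiased bases is such a design, with $n=q(q+1)$ [15]. Define $\mathbf C$ by (1), with the $q^2$ Weyl unitaries as the $v_i$.

**The test.** Feed $n^{-1/2}\sum_k|k\rangle$ to the encoder. On the returned system, apply the Kraus operator $\sqrt{q/n}\sum_k|\bar\phi_k\rangle\langle k|$, which is a coisometry. Reject if it fails, and otherwise keep its output in a register $R$.

Next prepare $q^{-1}\sum_i|i\rangle$, apply $\bar v_i$ to $R$ controlled on $i$, and feed the control to the decoder. Accept if the uniform superposition is returned.

A model is accepted with probability $p=\|\zeta\|^2$, where
$$\zeta=q^{-3/2}\,\mathbb E_k\sum_i\bar v_i\bar\phi_k\otimes V_i\xi_k .$$
For the target, $\zeta=q^{-1/2}\sum_a|aa\rangle$, so $p=1$.

**Commuting models.** The vectors $\Phi_i=q^{-1/2}\sum_a|a\rangle\otimes\bar v_i|a\rangle$ in $\mathbb C^q\otimes R$ are orthonormal. Hence
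$$W=\frac1q\sum_i\Phi_i\otimes V_i$$
is an isometry from $D$ to $\mathbb C^q\otimes N$, where $N=R\otimes D'$. Direct substitution gives $\zeta=\mathbb E_k(\langle\phi_k|\otimes I)W\xi_k$.

Assume $p>0$. Let $\chi=\zeta/\|\zeta\|$ and let $\beta$ be its marginal on $N$. Note that $\beta$ does not depend on $k$. By Uhlmann's theorem,
$$\sqrt p=\mathbb E_k\langle\phi_k\otimes\chi|W\xi_k\rangle\le\mathbb E_kF_k,\qquad F_k=F(\Pi_k\otimes\beta,\,W\sigma_kW^\dagger).$$

Hölder's inequality for $\rho^{1/4}(\rho^{1/4}\sigma^{1/4})\sigma^{1/4}$ gives $F(\rho,\sigma)^2\le\mathrm{Tr}\sqrt\rho\sqrt\sigma$. Let $\{e_\alpha\}$ be a common orthonormal eigenbasis of the states $W\sigma_kW^\dagger$, and set
$$K_\alpha=\mathrm{Tr}_N\left[(I\otimes\beta^{1/4})|e_\alpha\rangle\langle e_\alpha|(I\otimes\beta^{1/4})\right].$$
If $\lambda_{k\alpha}$ are the corresponding eigenvalues, then
$$F_k^2\le\sum_\alpha\sqrt{\lambda_{k\alpha}}\,\langle\phi_k|K_\alpha|\phi_k\rangle\le\Big(\sum_\alpha\langle\phi_k|K_\alpha|\phi_k\rangle^2\Big)^{1/2}.$$
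Moreover,
$$\sum_\alpha(\mathrm{Tr}K_\alpha)^2=\sum_\alpha\langle e_\alpha|I\otimes\sqrt\beta|e_\alpha\rangle^2\le\mathrm{Tr}(I\otimes\beta)=q.$$
Jensen's inequality and (4) now give $p\le\mathbb E_kF_k^2\le\sqrt{2/(q+1)}$. By Theorem 1,
$$\Delta_{\mathsf F}(\mathbf C)\ge1-\sqrt{2/(q+1)} .$$

For $d\ge6$, let $q$ be the largest power of two with $q(q+1)\le d$. Then $2q(2q+1)>d$, so $q+1>\sqrt d/2$ and the claimed bound follows. For $d<6$ it is trivial. ∎

## Appendix E: Proof of Theorem 3(c) and of the upper bound in Theorem 3(b)

**Upper bounds.** We adapt the standard MIO construction of Ref. [16]. Restrict (1) to the span of the $\phi_k$. This gives a model with $D=\mathbb C^d$ and pure memory states $\Pi_k=|\phi_k\rangle\langle\phi_k|$.

Let the encoder measure $\{\Psi,I-\Psi\}$ on a $d$-level resource system, where $\Psi$ is the maximally coherent state. On outcome $\Psi$, it applies $|k\rangle\mapsto|k\rangle\phi_k$. Otherwise it measures $k$ and prepares $|k\rangle\langle k|\otimes(I-\Pi_k)/(d-1)$.

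Every basis input is mapped to some $|k\rangle\langle k|\otimes I/d$, so the encoder is MIO. The decoder of Appendix A is MIO as well. The resource $\Psi$ gives an exact simulation, so $\mathrm{cost}\le\log_2d$. The resource $I/d$ gives a free simulation that equals $\Xi_{\mathbf C}$ with probability $1/d$, so $\Delta_{\mathsf F}\le1-1/d$.

**Rigidity.** Suppose that in (1) the $\phi_k$ span $\mathbb C^q$, that $v_0=I$, and that only scalars commute with all $v_i$. We claim that every model of $\mathbf C$ satisfies
$$\sigma_k=W(\Pi_k\otimes\beta)W^\dagger\tag{5}$$
for some isometry $W:\mathbb C^q\otimes N\to D$ and some state $\beta$ on a space $N$.

Equality of Gram matrices provides isometries $J,J'$ on $\mathbb C^q$ with $J\phi_k=\xi_k$ and $J'v_i\phi_k=V_i\xi_k$. Thus $V_iJ=J'v_i$. For any operator $B$ on $E$,
$$J^\dagger BJ=J^\dagger V_i^\dagger BV_iJ=v_i^\dagger(J'^\dagger BJ')v_i\qquad\text{for all }i.$$
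Comparison with $i=0$ shows that $J^\dagger BJ$ commutes with every $v_i$, so it is a scalar. The channel from $\mathbb C^q$ to $E$ defined by $J$ is therefore constant. By uniqueness of the Stinespring dilation [7], $J\phi=(W\otimes I_E)(\phi\otimes\chi)$ for a fixed $\chi\in N\otimes E$. This proves (5).

**Lower bound.** Kashin's theorem [17] provides an absolute constant $\kappa>0$ and, for each $q$, two orthonormal bases of $\mathbb R^q$ whose $2q$ vectors satisfy
$$\mathbb E_k|\langle\phi_k|x\rangle|\ge\kappa\|x\|/\sqrt q .$$
After decreasing $\kappa$ by a factor $\sqrt2$, this also holds for complex $x$, by taking real or imaginary parts. Such bases were connected with uncertainty relations and information locking in Ref. [18]. The spectral theorem and concavity of the square root give
$$\mathbb E_k\sqrt{\langle\phi_k|K|\phi_k\rangle}\ge\kappa\sqrt{\mathrm{Tr}K/q}\qquad(K\ge0).\tag{6}$$

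Take $q=\lfloor d/2\rfloor$, these vectors $\phi_k$, and let $v_0,v_1,v_2$ be the identity, shift and clock matrices. Consider an exact MIO simulation using a resource state $\tau$ of dimension $r$. By Theorem 1, its memory states satisfy (5).

Since $\tau\le r\,(I/r)$, we have $\sigma_k\le r\delta_k$ for diagonal states $\delta_k$. With inverses taken on supports, this implies $\sigma_k\delta_k^{-1}\sigma_k\le r\sigma_k$, and hence $\mathrm{Tr}(\sigma_k^2\delta_k^{-1})\le r$. Cauchy–Schwarz in the preferred basis of $D$ gives
$$\sum_\alpha\sqrt{\langle\alpha|\sigma_k^2|\alpha\rangle}\le\sqrt r .\tag{7}$$

Put $f_\alpha=W^\dagger|\alpha\rangle$, so that $\|f_\alpha\|\le1$ and $\sum_\alpha|f_\alpha\rangle\langle f_\alpha|=I$. Define
$$K_\alpha=\mathrm{Tr}_N\left[(I\otimes\beta)|f_\alpha\rangle\langle f_\alpha|(I\otimes\beta)\right].$$
Then $\langle\alpha|\sigma_k^2|\alpha\rangle=\langle\phi_k|K_\alpha|\phi_k\rangle$ and $\sqrt{\mathrm{Tr}K_\alpha}\ge\langle f_\alpha|I\otimes\beta|f_\alpha\rangle$. Averaging (7) over $k$ and using (6),
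$$\sqrt r\ge\frac\kappa{\sqrt q}\sum_\alpha\langle f_\alpha|I\otimes\beta|f_\alpha\rangle=\kappa\sqrt q .$$
Thus $r\ge\kappa^2\lfloor d/2\rfloor$. ∎

## Appendix F: Proof of Theorem 4

We use MIP\* = RE in the following form ([13]; see also [19, Theorem 3.2]). From a Turing machine one can compute a two-player game with a finite question set $\mathcal X$, answers in $\{0,1\}^\ell$ and a rational question distribution $\mu$, such that:

- If the machine halts, there are projective measurements $\{P^x_a\}$ on some $\mathbb C^m$ for which the correlation $\mathrm{Tr}(P_a^xP_b^y)/m$ wins with certainty.
- Otherwise, every finite-dimensional entangled strategy wins with probability at most $1/2$.

**Two tests.** Use the label $0$ and the labels $(x,s,t)$, with $x\in\mathcal X$, $s\in\{0,1\}^\ell$ and $t\in\{1,2,3\}$. Every $(x,s,0)$ denotes the label $0$.

*Game test.* Draw $(x,y)$ from $\mu$. Feed $2^{-\ell/2}\sum_s|x,s,2\rangle$ to the encoder, and measure $s$ in the Hadamard basis to obtain $a$. Do the same with $y$ at the decoder to obtain $b$. Accept if $(a,b)$ wins on $(x,y)$.

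*Passivity test.* Draw $x$ from the first marginal of $\mu$, and $s$ uniformly. Run the phase test with $L=4$, $k_t=(x,s,t)$ and $i=(x,s,2)$.

**Halting machines.** Define
$$R_{xs}=\sum_a(-1)^{s\cdot a}P^x_a,\qquad u_{(x,s,t)}=\frac{I+R_{xs}}2+\mathrm i^t\,\frac{I-R_{xs}}2 .$$
The model $\xi_k=u_k/\sqrt m$, $V_i=u_i$ has all memory states equal to $I/m$. It defines a matrix $\mathbf C^\star\in\mathsf P$.

In the game test, outcome $a$ leaves $P_a^x/\sqrt m$, and outcome $b$ has Kraus operator $P_b^y$. So the test reproduces the winning correlation. In the passivity test, $Q=(I+R_{xs})/2$, and the only nonzero vectors are $\eta_0=Q/\sqrt m$ and $\eta_1=(I-Q)/\sqrt m$. Hence $\mathbf C^\star$ passes both tests with certainty.

**Non-halting machines.** Let a commuting model fail the passivity test with probability $\epsilon$. For $L=4$ we have $Y+Y^\dagger=\frac12(\sigma_{k_0}-\sigma_{k_2})$. Lemma 1 and concavity give
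$$\mathbb E_{x,s}\,\tfrac12\|\sigma_{(x,s,2)}-\sigma_0\|_1\le6\sqrt\epsilon .$$

In the game test, the state after the encoder is
$$\Omega_x=2^{-\ell/2}\sum_s|s\rangle\otimes\xi_{(x,s,2)} .$$
Let $h_x$ be the trace distance between its marginal on $D$ and $\sigma_0$. By convexity, $\mathbb E_xh_x\le6\sqrt\epsilon$. Uhlmann's theorem gives a unitary $U_x$, acting only outside $D$, such that $U_x(|0\rangle\otimes\xi_0)$ is within trace distance $\sqrt{2h_x}$ of $\Omega_x$.

Now let two players share $|0\rangle\otimes\xi_0$, with the second holding $D$. The first applies $U_x$ and measures in the Hadamard basis. The second measures with the Kraus operators $2^{-\ell}\sum_s(-1)^{s\cdot b}V_{(y,s,2)}$, exactly as in the test. This is an entangled strategy without communication, so it wins with probability at most $1/2$.

The model therefore passes the game test with probability at most
$$\tfrac12+\mathbb E_x\sqrt{2h_x}\le\tfrac12+\sqrt{12\sqrt\epsilon}.$$
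Fix $\delta=10^{-4}$. If $\epsilon\le2\delta$, this bound is below $0.92$. So every element of $\mathsf F$ fails one of the two tests with probability greater than $2\delta$. Consequently, any $\mathbf C\in\mathsf D$ that passes both with probability at least $1-\delta$ has $\Delta_{\mathsf F}(\mathbf C)\ge\delta$.

**A finite list of rational instances.** The Hermitian $d\times d$ matrices with constant diagonal have the basis
$$I,\qquad|k\rangle\langle l|+|l\rangle\langle k|,\qquad\mathrm i\left(|k\rangle\langle l|-|l\rangle\langle k|\right)\qquad(k<l).$$
Let $B_1,\dots,B_w$ be the tensor products of two basis elements, other than $I\otimes I$.

For $\mathbf C\in\mathsf P$, the entry $\mathbf C_{ik,il}$ is independent of $i$, and $\mathbf C_{ik,jk}$ is independent of $k$. Hence $\mathbf C=I+\sum_\nu c_\nu B_\nu$. Each $c_\nu$ is an average of entries of $\mathbf C$ multiplied by phases, so $|c_\nu|\le1$.

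For basis elements $a,b\neq I$, the matrices $I\pm a$ and $I\pm b$ are Gram matrices, and
$$I\pm a\otimes b=\tfrac12(I+a)\otimes(I\pm b)+\tfrac12(I-a)\otimes(I\mp b).$$
If one factor is $I$, then $I\pm a\otimes b$ is already a product of Gram matrices. Therefore $I+\sum_\nu c_\nu B_\nu\in\mathsf L$ whenever $\sum_\nu|c_\nu|\le1$.

Let $\Lambda$ list all positive matrices $I+\sum_\nu c_\nu B_\nu$, with $c_\nu\in\frac\delta w\mathbb Z\cap[-1,1]$, that pass both tests with probability at least $1-\delta$. These matrices lie in $\mathsf D$ and their acceptance probabilities are rational. So $\Lambda$ is finite and computable from the machine.

If the machine halts, multiply the coefficients of $\mathbf C^\star$ by $1-\delta$ and round them toward zero onto the grid. The result is $(1-\delta)\mathbf C^\star+\delta\mathbf C'$ with $\mathbf C'\in\mathsf L$. It belongs to $\Lambda$, and to $\mathsf P$, which is convex by shared randomness. If the machine does not halt, every element of $\Lambda$ has $\Delta_{\mathsf F}\ge\delta$.

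An algorithm as in Theorem 4 would thus accept all elements of $\Lambda$ exactly when the machine does not halt. Non-halting would be recursively enumerable, a contradiction. ∎
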